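# Frozen aperiodic states and quasi-many-body localization in polar lattice gases of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-many-body localization of clean polar lattice gases has been inferred from effective models and simulations of small systems. We prove it for a large family of initial states of the hard-core chain, with the full $1/r^3$ interaction and uniformly in system size. At low filling these states carry any prescribed fraction, short of unity, of the maximal entropy. After the hopping $J$ is switched on smoothly, each keeps its site occupations for a time that can be a stretched exponential of $V/J$, where $V$ is the dipolar strength. For suddenly released finite gases we obtain lifetimes exponential in the number of dimers. The mechanism combines commensurate dipolar forces with the convexity of the potential.

---

An isolated quantum system may remember its initial density for very long times even without disorder. Strict many-body localization (MBL) is believed to fail in translation-invariant systems, because rare resonant regions are mobile [1,2]. The question is then how long the remaining quasi-MBL [3] lasts in a large sample, and for how many states.

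Rigorous answers exist in other settings. Transport is slower than any power of a small parameter for Bose-Hubbard-type models at high temperature or density [4,5]. Long lifetimes are also known when the dominant term has an integer spectrum [6], and for local energy minima of exponentially decaying interactions [7]. These results do not cover excited dipolar states that can both gain and lose energy by a single hop.

For polar gases, Barbiero, Menotti, Recati and Santos proposed that dynamically-bound dimers produce quasi-MBL [8]. They cut the interaction off beyond two sites, simulated up to three dimers, and conjectured a relaxation time exponential in the number of dimers. Later work showed that the discarded tail is essential. It binds dimers into slow clusters [9], shatters the Hilbert space [10], and can even favor delocalization at intermediate coupling [11]. These studies rest on numerics and perturbative estimates, and give no lifetime bound in the thermodynamic limit.

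In this Letter we prove such a bound without truncating the interaction. We construct exponentially many aperiodic dimer gases in which every process of fewer than $m$ hops is off resonance, however far apart the hops occur. We then show that these gases remain frozen for times exponential in $m$, where $m$ may grow as a power of $V/J$.

***Model.–*** We consider $N$ hard-core bosons on an open chain of $L$ sites ($\hbar=1$),

$$
H(t)=-J(t)\sum_y\big(\hat b_y^\dagger \hat b_{y+1}+{\rm H.c.}\big)+V\sum_{y<y'}\frac{\hat n_y\hat n_{y'}}{(y'-y)^3}. \tag{1}
$$

The map $\hat b_y\to(-1)^y\hat b_y$, followed by complex conjugation, relates the two signs of $V$. We therefore take $V>0$, and set $V=1$ in the lemmas and proofs. The letters $c,C$ denote positive absolute constants that may change from line to line.

A Fock state with particles at $x_1<\dots<x_N$ has interaction energy $E(x)=\sum_{i<i'}v(x_{i'}-x_i)$, with $v(r)=r^{-3}$. A displacement $u\in\mathbb Z^N$ takes $|u|=\sum_i|u_i|$ hops and costs

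$$
\Delta(u)=E(x+u)-E(x)=\sum_i f_iu_i+\sum_{i<i'}Q_{ii'}(u_{i'}-u_i). \tag{2}
$$

Here $f_i=\partial E/\partial x_i$, and $Q_{ii'}(z)=v(r+z)-v(r)-v'(r)z$ with $r=x_{i'}-x_i$. Convexity gives $Q_{ii'}\ge0$.

***Commensurate dimer gases.–*** Suppose that all forces were multiples of one frequency $\omega$. The first sum in Eq. (2) would be a multiple of $\omega$, and a small positive second sum could not cancel it. This use of exact resonance and convexity comes from classical Nekhoroshev theory [12,13].

On a lattice, rounding the positions to integers leaves force errors as large as the convex term. Dimers solve this problem. The center of a dimer can be placed on a half-integer grid by choosing the parity of its length, whereas a rigid dimer moves only by whole sites.

Fix an order $m\ge2$ and a mean spacing $R$, and let $N=2M$. Dimer $j$ has particles at $X_j\pm d_j/2$, and $D_j=X_{j+1}-X_j$. With $A$ a large absolute constant, we work in the window

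$$
|d_j-\bar d|\le\frac{\bar d}{Am^2},\qquad |D_j-\bar D|\le\frac{\bar D}{A},\qquad
\bar D=\frac{2R}{1+1/A},\qquad \bar d=\frac{\bar D}{Am^2}. \tag{3}
$$

The stiffnesses within and between dimers, and the common frequency, are

$$
\kappa=v''(\bar d),\qquad \gamma=4v''(\bar D)=\frac{4\kappa}{(Am^2)^5},\qquad \omega=\frac{q\kappa}{4},\quad q=8m^2+1 .
$$

We regard $E$ as a function of $(D,d)$, and write $p_j=\partial E/\partial D_j$ and $g_j=\partial E/\partial d_j$. Constants implied by $O(\cdot)$ do not depend on $A$. The absolute constant $C_0$ below is large enough that $\bar d\ge A^6m^{10}$.

**Lemma 1.** *Let $R\ge C_0m^{12}$ and $L\ge NR$. The window (3) contains a set $\mathcal G$ of at least $(cR/m^9)^{N-1}$ Fock states, no two related by translation, such that for all $j$*

$$
{\rm dist}(p_j,2\omega\mathbb Z)\le0.3\gamma,\qquad {\rm dist}(g_j,\omega\mathbb Z)\le\kappa/4 . \tag{4}
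$$

*Their particles are at least $\bar d$ sites from the ends of the chain.*

The construction is given in the Supplementary Material. It does not involve $J/V$.

***Blockade of resonances.–*** The conditions (4) open a gap that does not shrink with $N$.

**Lemma 2.** *If $x\in\mathcal G$ and $N\ge m$, then $|\Delta(u)|\ge\Gamma\equiv\gamma/6$ whenever $0<|u|<m$.*

*Proof.* Let $u$ change $d_j$ by $\sigma_j\in\mathbb Z$ and $D_j$ by $s_j\in\frac12\mathbb Z$. Both $\sum_j|\sigma_j|$ and $\sum_j|s_j|$ are smaller than $m$. The linear term in Eq. (2) equals $\sum_j g_j\sigma_j+\sum_jp_js_j$. By Eq. (4), $\Delta(u)$ is therefore congruent modulo $\omega$ to a number $\Delta_0$ with

$$
\Big|\Delta_0-\sum_{i<i'}Q_{ii'}\Big|\le\frac\kappa4\sum_j|\sigma_j|+0.3\gamma\sum_j|s_j| .
$$

For $|z|\le 4m$ we have $Q_{ii'}(z)=\frac12v''(x_{i'}-x_i)z^2[1+O(1/A)]$.

If some $\sigma_j\ne0$, the terms within dimers contribute at least $0.49\kappa\sum_j\sigma_j^2$. Hence $\Delta_0\ge0.24\kappa-0.3\gamma m\ge\Gamma$.

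If all $\sigma_j$ vanish, the $s_j$ are integers. They cannot all vanish, because a rigid translation takes at least $N\ge m$ hops. Neighboring dimers contribute at least $0.49\gamma\sum_js_j^2$, so $\Delta_0\ge0.19\gamma\ge\Gamma$.

In both cases

$$
\Delta_0\le0.51\kappa m^2+\kappa m/4+O(\gamma m^2)\le\kappa m^2\le\omega/2 .
$$

Thus $\Delta(u)$ is at distance at least $\Gamma$ from every multiple of $\omega$, including zero. ∎

These states are neither local minima nor local maxima of the energy: stretching any dimer lowers $E$, and compressing it raises $E$. Their energy per particle exceeds that of the equally spaced crystal by a factor of order $m^6$.

***Quasi-many-body localization.–*** We measure the loss of memory by the largest change of any site occupation,

$$
\delta(t)=\max_y|\langle\hat n_y\rangle_t-\langle\hat n_y\rangle_0| .
$$

Relaxation to a uniform dilute gas would give $\delta\simeq1$.

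**Theorem.** *There are absolute constants $c_0,C_0,C>0$ with the following property. Let $m\ge2$, $R\ge C_0m^{12}$, $N\ge m$ even, and $L\ge NR$. Let $J>0$ satisfy*

$$
\lambda\equiv\frac{c_0V}{JR^4m^{17}}\ge2, \tag{5}
$$

*and let $|\Psi(0)\rangle$ be any Fock state in $\mathcal G$.*

*(a) Sudden release. If $J(t)=J$, then for all $t\ge0$*

$$
1-|\langle\Psi(0)|\Psi(t)\rangle|\le CN\big(\lambda^{-1}+Vt\,\lambda^{-m}\big). \tag{6}
$$

*(b) Smooth release. Let $J(t)$ be real for real $t$, and analytic with $|J(t)|\le J$ in the strip $|{\rm Im}\,t|<\tau$, where $\tau\ge C_0mR^5V^{-1}\ln\lambda$. Define $\theta(t)=\sup_{|t'-t|<\tau}|J(t')|/J$, with $t'$ complex, and assume $\theta(0)\le\lambda^{-m}$. Then, uniformly in $N$ and $L$,*

$$
\delta(t)\le\frac{\theta(t)^2}{\lambda^2}+C\lambda^{-m/6}\qquad\text{for}\quad0\le t\le t_*\equiv\frac{\lambda^{m/6}}{V}. \tag{7}
$$

An admissible ramp is $J(t)=J/[1+e^{-(t-t_0)/\tau}]$ with $t_0=\tau(1+m\ln\lambda)$. The first term in Eq. (7) accounts for virtual hops. If the hopping is switched off again smoothly, that term disappears and each occupation is recovered up to an error exponentially small in $m$.

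The proof is in the Supplementary Material. Each particle is Wannier-Stark localized by the force of its partner. Lemma 2 then lets us dress the Fock state with all processes of fewer than $m$ hops, and a light-cone estimate removes the dependence on system size.

**Corollary.** *Fix $0<\beta\le1$. Let $R$ be large enough, depending only on $\beta$, and let $V/J\ge R^{4+2\beta}$. Take $m=\lfloor R^{\beta/17}\rfloor$, any even $N\ge m$, and $L=\lceil NR\rceil$. Then*

$$
\ln|\mathcal G|\ge(1-\beta)\ln\binom LN,\qquad Vt_*\ge(V/J)^{\beta R^{\beta/17}/40}. \tag{8}
$$

*In particular, $Vt_*\ge\exp[(V/J)^{\beta/102}]$ when $V/J=R^{4+2\beta}$.*

*Proof.* Lemma 1 gives $\ln|\mathcal G|\ge(N-1)[(1-9\beta/17)\ln R+\ln c]$, while $\ln\binom LN\le N\ln[e(R+1)]$. The first claim follows because $N\ge m\to\infty$ as $R\to\infty$. Equation (5) gives $\lambda\ge c_0(V/J)^{\beta/6}$, which yields the bounds on $t_*$. ∎

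At a fixed low filling, the lifetime is thus at least a power of $V/J$ whose exponent diverges as the filling decreases. If the filling decreases as a power of $J/V$, the lifetime is a stretched exponential. The allowed spacings approach, in exponent, the two-body binding radius $r_c\propto(V/J)^{1/4}$ of Ref. [8].

Part (a) bears on the conjecture of Ref. [8]. Take $m=N$ and $\lambda\gg N$, which requires only that $R$ and $V/J$ be polynomially large in $N$. The whole many-body state then stays frozen for $Vt\ll\lambda^N/N$, a time exponential in the number of dimers. At fixed $R$ and $N$ this time scales as $V^{-1}(V/J)^N$. That is the inverse of the rate $J(J/V)^{N-1}$ estimated in Ref. [8] for moving an entire bound cluster.

***Experimental feasibility.–*** The protocol needs site-resolved preparation in a deep lattice, followed by a smooth lowering of the depth. The ramp can be completed in a time of order $m^2R^5V^{-1}\ln^2\lambda$. At fixed $R$ and large $V/J$, this is much shorter than one hopping time.

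The result is nevertheless asymptotic. Its constants are not optimized, and it gives no useful bound at $V/J\simeq100$. Our dimers extend over many sites, so the theorem does not address the truncated singlon-dimer model of Ref. [8]. The states in $\mathcal G$ carry almost all the entropy, but remain an exponentially small fraction of all Fock states. Typical initial states, and the sudden release of an infinite gas, are not covered.

***Summary.–*** Commensurate forces and a convex dipolar tail remove all low-order resonances from a family of aperiodic states of nearly maximal entropy. For these states, quasi-MBL of the clean polar chain holds at every system size, for times as long as a stretched exponential of $V/J$.

---

## Supplementary Material

***Proof of Lemma 1.–*** We first bound second derivatives of $E$ in the window (3).

Two dimers whose labels differ by $r$ contribute $\gamma r^{-5}[1+O(1/A)]$ to $\partial p_j/\partial D_k$ if both gaps $j$ and $k$ lie between them, and nothing otherwise. At most $r$ such pairs straddle a given gap. Since $\zeta(4)<1.09$ and $\zeta(3)-\zeta(4)<0.12$,

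$$
0.9\gamma\le\frac{\partial p_j}{\partial D_j}\le1.1\gamma,\qquad\sum_{k\ne j}\Big|\frac{\partial p_j}{\partial D_k}\Big|\le0.2\gamma . \tag{S1}
$$

Changing $d_k$ moves two particles in opposite directions. Each contribution to $\partial p_j/\partial d_k$ is therefore a difference of values of $v''$, of size $O(\bar d/(r\bar D)^6)$. Also, interactions between different dimers contribute only $O(\gamma)$ to $\sum_k|\partial g_j/\partial d_k|$. Hence

$$
\sum_k\Big|\frac{\partial p_j}{\partial d_k}\Big|=O\Big(\frac{\gamma}{Am^2}\Big),\qquad
\sum_k\Big|\frac{\partial g_j}{\partial d_k}-\kappa\delta_{jk}\Big|=O\Big(\frac{\kappa}{Am^2}\Big). \tag{S2}
$$

Start from any integer vector $(D^0,d^0)$ in the window of half the width. We adjust it in two steps.

*Separations.* Choose $P_j\in2\omega\mathbb Z$ with $|p_j(D^0,d^0)-P_j|\le\omega$, and set $w=\lceil2\omega/\gamma\rceil\le2A^5m^{12}$. Minimize

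$$
\Phi(D)=E(D,d^0)-\sum_jP_jD_j
$$

over $D_j\in\frac12\mathbb Z$ with $|D_j-D^0_j|\le w$. This box lies inside the window.

Suppose that the minimizer had $D_j=D_j^0+w$. Along the segment that lowers $D_j$ by $\frac12$, Eq. (S1) gives

$$
\partial_j\Phi\ge0.9\gamma(w-\tfrac12)-0.2\gamma w-\omega>0,
$$

which contradicts minimality. The lower face is excluded in the same way. Both values $D_j\pm\frac12$ are therefore admissible. Taylor's theorem gives $0\le\pm\frac12\partial_jΦ+\frac18(1.1\gamma)$, so $|p_j-P_j|\le0.275\gamma$.

*Lengths.* Put $X_1=\lceil2\bar d\rceil$, which fixes all centers. Choose $d_j^1\in\{d_j^0,d_j^0+1\}$ with the parity of $2X_j$, so that all particles sit on lattice sites.

Because $q$ is odd, the numbers $2\kappa h$ with $h=0,\dots,q-1$ run through all multiples of $\kappa/4$ modulo $\omega$. Pick $h_j$ such that $g_j(D,d^1)+2\kappa h_j$ is within $\kappa/8$ of $\omega\mathbb Z$, and set $d_j=d_j^1+2h_j$.

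Each length has changed by less than $2q=O(m^2)$, so we remain in the window. By Eq. (S2), the simultaneous change of all lengths shifts $p_j$ by $O(\gamma/A)$. It leaves $g_j$ within $\kappa/8+O(\kappa/A)$ of $\omega\mathbb Z$. This proves Eq. (4) for large $A$. Since $D_j\le2R$, the configuration fits in the chain with the required margins.

*Counting.* From now on $A$ is fixed. There are at least $(cR/m^4)^M(cR)^{M-1}$ starting vectors. Each final vector arises from at most $(2q)^M(2w+1)^{M-1}$ of them. The number of distinct final vectors is therefore at least

$$
(cR/m^6)^M(cR/m^{12})^{M-1}\ge(cR/m^9)^{N-1}.\qquad∎
$$

***Wannier-Stark frame.–*** We now prove the theorem. Fix $x\in\mathcal G$ and an interval $\Omega$ whose ends are at least $\bar d$ sites from every particle. The whole chain is one such interval. Let $H_\Omega$ be the Hamiltonian (1) with hopping only inside $\Omega$ and with all interactions kept. The $N_\Omega$ particles in $\Omega$ are mobile, and the others have $u_i=0$. Case (a) is treated by taking $\theta=1$ and $\tau$ large.

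On $\ell^2(\mathbb Z^{N_\Omega})$, with basis $|u\rangle$, define

$$
\tilde H=\sum_i\big[f_i\hat u_i-J(t)(S_i+S_i^\dagger)\big]+\bar Q .
$$

Here $S_i$ raises $u_i$ by one. The operator $\bar Q$ is the second sum in Eq. (2), with each $u_i$ replaced by the nearest point of $[-2m,2m]$.

Let $\Pi$ project on $\max_i|u_i|\le2m$. Particles displaced by at most $2m+1$ sites neither meet nor reach the ends of $\Omega$. Identifying $|u\rangle$ with the Fock state $|x+u\rangle$ for these displacements, we have

$$
[H_\Omega-E(x)]\,\Pi=\tilde H\,\Pi . \tag{S3}
$$

The force on a particle is dominated by its partner, so $|f_i|\ge\bar d^{-4}$. Put $\varepsilon=J\bar d^4$. Equation (5) gives $\lambda\varepsilon\le c_0m^{-25}$. Define

$$
z_i=J(t)/f_i,\qquad B=\prod_iB_i,\qquad B_i=e^{z_i(S_i-S_i^\dagger)} .
$$

Since $B^{-1}\hat u_iB=\hat u_i+z_i(S_i+S_i^\dagger)$, this transformation removes the bare hopping exactly:

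$$
K\equiv B^{-1}\tilde HB-iB^{-1}\dot B=\sum_if_i\hat u_i+\bar Q+Y,
$$

$$
Y=B^{-1}\bar QB-\bar Q-i\sum_i\dot z_i(S_i-S_i^\dagger).
$$

For a sum $O=\sum_ZO_Z$ of terms acting on sets $Z$ of at most two particles, define

$$
|O_Z|_\lambda=\sup_u\sum_{u'}\lambda^{|u'-u|}\,|\langle u'|O_Z|u\rangle|,\qquad s(O)=\max_i\sum_{Z\ni i}|O_Z|_\lambda .
$$

The norm $|\cdot|_\lambda$ is submultiplicative, and $|B_i^{\pm1}-1|_\lambda\le e^{2\lambda|z_i|}-1$.

Fix a real time $t_1$ and write $\theta=\theta(t_1)$. On the disc $|t-t_1|\le\tau/2$ we have $|z_i|\le\theta\varepsilon$, and Cauchy's estimate gives $|\dot z_i|\le2\theta\varepsilon/\tau$. Put $\mu=m^2\kappa$, so that $1/\tau\le\mu\le1$. Summability of $v''$ then gives, on this disc,

$$
s(\bar Q)\le C\mu,\qquad s(Y)\le\eta\equiv C\theta\lambda\varepsilon\mu,\qquad\mu/\Gamma\le Cm^{12}. \tag{S4}
$$

***Dressed state.–*** We use the Kirkwood-Thomas, or coupled-cluster, ansatz [14,15]. For $u\ne0$ let $\hat a_u=\bigotimes_{i:u_i\ne0}|u_i\rangle\langle0|$. These operators commute, and a product of two vanishes if their supports overlap. Set

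$$
T=\sum_{0<|u|<m}\xi_u\hat a_u,\qquad\|\xi\|_\lambda=\max_i\sum_{u:\,u_i\ne0}\lambda^{|u|}|\xi_u| .
$$

We use the same norm for the components $u\neq0$ of any vector. For operators $T_l$ of this form, with coefficients $\xi_l$, we claim that

$$
\big\|[\cdots[O,T_1],\dots,T_k]|0\rangle\big\|_\lambda\le Cm\,s(O)\prod_{l=1}^k\|\xi_l\|_\lambda , \tag{S5}
$$

and that the commutator vanishes for $k\ge5$.

To see this, consider $[\cdots[O_Z,\hat a_{u^1}],\dots,\hat a_{u^k}]$. It is symmetric in the $u^l$, so it vanishes unless every support meets $Z$. Expand it into $2^k$ products. A nonzero product has at most two factors $\hat a$ on each side of $O_Z$, which forces $k\le4$.

Acting on $|0\rangle$, each product gives a vector whose $\ell^1$ norm with weight $\lambda^{|u|}$ is at most $|O_Z|_\lambda\prod_l\lambda^{|u^l|}$. This vector can displace particle $i$ in only two cases:

- If $i\in Z$, the sum over $Z$ gives $s(O)$, and each sum over $u^l$ gives at most $2\|\xi_l\|_\lambda$.
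- If $i$ is in the support of some $u^l$, that support has fewer than $m$ particles. The sum over $Z$ meeting it gives at most $m\,s(O)$, and the remaining sums are bounded as before.

This proves Eq. (S5).

The commutator $[\sum_if_i\hat u_i,T]$ commutes with $T$, and $\bar Q|0\rangle=0$. Expanding in commutators therefore gives

$$
e^{-T}(K-i\partial_t)e^T|0\rangle=\mathcal E(t)|0\rangle+\sum_u\big[\Delta(u)\xi_u-i\dot\xi_u\big]|u\rangle+G(\xi). \tag{S6}
$$

Here $\mathcal E$ is a scalar. The vector $G$ collects the components $u\ne0$ of the commutators of orders $0$ to $4$ of $Y$, and of orders $2$ to $4$ of $\bar Q$.

Let $\rho=2\eta/\Gamma$. For small $c_0$ we have $\rho\le\theta/2$ and $\eta\le1/2$. On the ball $\|\xi\|_\lambda\le\rho$, Eqs. (S4) and (S5) give

$$
\|G(0)\|_\lambda\le\eta,\qquad{\rm Lip}(G)\le Cm(\eta+\mu\rho)\le Cm^{25}\lambda\varepsilon\,\Gamma\le\Gamma/4 . \tag{S7}
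$$

We choose $\xi$ by a finite iteration with Cauchy estimates, as in superadiabatic theory [16]; see Ref. [17] for the many-body adiabatic theorem. Starting from $\xi^{(0)}=0$, let

$$
\xi^{(k+1)}_u=\frac{i\dot\xi_u^{(k)}-G_u(\xi^{(k)})}{\Delta(u)},\qquad0<|u|<m .
$$

By Lemma 2, every denominator has modulus at least $\Gamma$. The iterates are analytic in the strip and do not depend on $t_1$.

Put $\nu=\lceil m\log_2\lambda\rceil$. For large $C_0$, the hypothesis on $\tau$ ensures $\tau\ge8\nu/\Gamma$. Let $\alpha_k$ be the supremum of $\|\xi^{(k+1)}-\xi^{(k)}\|_\lambda$ on the disc $|t-t_1|\le(1-k/\nu)\tau/2$. Then $\alpha_0\le\eta/\Gamma$. By induction, the iterates stay in the ball of radius $\rho$ and

$$
\alpha_k\le\frac1\Gamma\Big(\frac{2\nu}\tau+\frac\Gamma4\Big)\alpha_{k-1}\le\frac{\alpha_{k-1}}2 .
$$

Take $\xi=\xi^{(\nu)}$, and evaluate Eq. (S6) at $t_1$. Its components with $0<|u|<m$ have $\lambda$-norm at most $\Gamma\alpha_{\nu-1}/2\le\lambda^{-m}$. Those with $|u|\ge m$ come from $G$, which obeys $\|G(\xi)\|_\lambda\le3\eta/2\le1$. Their absolute values therefore sum to at most $N_\Omega\lambda^{-m}$.

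The right side of Eq. (S6) thus equals $(\mathcal E+\mathcal R)|0\rangle$, where $\mathcal R$ is a linear combination of the $\hat a_u$ with operator norm at most $2N_\Omega\lambda^{-m}$. The operator $\mathcal R$ commutes with $e^T$, and $B$ is unitary for real $t$. Hence the nonzero vector $\psi=Be^T|0\rangle$ obeys, at every real time,

$$
\|(\tilde H-i\partial_t-\mathcal E)\psi\|\le2N_\Omega\lambda^{-m}\|\psi\| . \tag{S8}
$$

The state $\psi$ is also locally close to $|0\rangle$. Let $T_{(i)}$ be the part of $T$ that displaces particle $i$. Then $T_{(i)}^2=0$ and $\|T_{(i)}\|\le\rho/\lambda$. We may write $e^T|0\rangle=\chi+T_{(i)}\chi$, where $\chi=e^{T-T_{(i)}}|0\rangle$. The first term has $u_i=0$ and the second has $u_i\ne0$. Since $\|B_i-1\|\le2\theta\varepsilon$,

$$
\|\mathbf 1_{u_i\ne0}\,\psi\|\le(\rho/\lambda+2\theta\varepsilon)\|\psi\|\le(\theta/\lambda)\|\psi\| . \tag{S9}
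$$

***Comparison with the true dynamics.–*** In $e^T|0\rangle$ every $|u_i|$ is smaller than $m$. The exponential series for $B_i$ then gives

$$
\|\mathbf 1_{|u_i|\ge2m}\,\psi\|\le\sum_{k>m}\frac{(2\varepsilon)^k}{k!}\|\psi\|\le\lambda^{-m}\|\psi\| .
$$

It follows that $\|(1-\Pi)\psi\|$ and $\|[\tilde H,\Pi]\psi\|$ are at most $CN_\Omega\lambda^{-m}\|\psi\|$.

We may assume that the right side of Eq. (S10) below is small, since the bounds we draw from it are otherwise trivial. By Eqs. (S3) and (S8), the physical vector

$$
\phi(t)=e^{-i\int_0^t[E(x)+\mathcal E]\,dt'}\,\frac{\Pi\psi(t)}{\|\Pi\psi(0)\|}
$$

satisfies $\|(i\partial_t-H_\Omega)\phi\|\le CN_\Omega\lambda^{-m}\|\phi\|$. By Duhamel's formula and Gronwall's inequality, it stays within $\exp(CN_\Omega\lambda^{-m}t)-1$ of the exact solution that starts from $\phi(0)$.

At $t=0$, both $\|T\|$ and $\|B-1\|$ are at most $N_\Omega\theta(0)/\lambda$. The state $\Psi_\Omega(t)$ evolved from $|x\rangle$ with $H_\Omega$ therefore obeys

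$$
\|\Psi_\Omega(t)-\phi(t)\|\le CN_\Omega\big[\theta(0)/\lambda+(1+t)\lambda^{-m}\big]. \tag{S10}
$$

For constant hopping, $\psi$ does not depend on time, so $\phi(t)$ is a multiple of $\phi(0)$. Taking $\Omega$ to be the whole chain, and applying Eq. (S10) at times $0$ and $t$, proves part (a).

For part (b), note that at most one particle starts within $2m$ sites of a given site $y$. On the range of $\Pi$, the occupation of $y$ can change only if that particle moves. Equations (S9) and (S10) thus give, for evolution with $H_\Omega$,

$$
|\langle\hat n_y\rangle_t-\langle\hat n_y\rangle_0|\le\theta(t)^2/\lambda^2+CN_\Omega(1+t)\lambda^{-m}. \tag{S11}
$$

***Arbitrary system size.–*** Let $0\le t\le t_*=\lambda^{m/6}$, and set $r_0=t_*^3$ and $\ell=100\,t_*^4$. Let $I$ be the set of sites within distance $\ell$ of $y$, and let $\Omega$ be the smallest admissible interval containing $I$. Then $N_\Omega\le2\ell+5$, so the last term in Eq. (S11) is at most $C/t_*$. It remains to compare $H$ with $H_\Omega$.

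Delete from both Hamiltonians all interaction terms that touch $I$ and have range larger than $r_0$. Their total norm is at most $C\ell/r_0^2$. This changes each evolved operator $\hat n_y$ by at most $Ct\ell/r_0^2\le C/t_*$.

The two reduced Hamiltonians are sums of two-site terms $h_Z$, and the norms of the terms at any site add up to at most $2\zeta(3)+2J\le3$. They differ only by hopping terms that are not contained in $I$.

We use the Lieb-Robinson series, which also holds for time-dependent terms with norms maximized over time [18]. For $y\notin Z$, and $\hat n_y$ evolved over any interval of duration at most $t$, it states that

$$
\|[\hat n_y(t),h_Z]\|\le2\|h_Z\|\sum_{k\ge1}\frac{(2t)^k}{k!}\sum_{Z_1,\dots,Z_k}\prod_{l=1}^k\|h_{Z_l}\| .
$$

The inner sum runs over chains in which $y\in Z_1$, consecutive sets overlap, and $Z_k$ overlaps $Z$.

Including the sum over $Z$, chains of a given length $k$ have total weight at most $3\cdot6^k$. A chain that leaves $I$ needs $k+1\ge\ell/r_0$, hence $k\ge99\,t_*$. By Duhamel's formula, the two reduced evolutions of $\hat n_y$ differ by at most

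$$
6t\sum_{k\ge99t_*}\frac{(12t)^k}{k!}\le6t_*\sum_{k\ge99t_*}3^{-k}\le\frac C{t_*}.
$$

Adding these errors to Eq. (S11) gives Eq. (7), with constants independent of $N$, $L$ and $y$. ∎
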